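\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{hypotheses}[theo]{Hypotheses}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Sph{\mathbb S}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cX{\mathcal X}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Icosahedral order on spheres near the onset of freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Landau's theory of freezing, the first ordered state is selected by the cubic term of the free energy. On a sphere this leads to the problem of maximizing the third moment of a normalized spherical harmonic. The icosahedron was proposed as the answer in degree $6$ on $\Sph^2$ by Busse and by Steinhardt, Nelson and Ronchetti, and the $600$-cell in degree $12$ on $\Sph^3$ by Nelson and Widom.

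We prove both conjectures, together with the corresponding statements in degrees $10$ and $12$ on $\Sph^2$. In each case the maximizer is unique up to rotations and satisfies a quadratic stability estimate. In particular, the bond order parameter of any cluster obeys the sharp bound $|\widehat W_6|\le 11/\sqrt{4199}$. We deduce that, just below a weakly first order transition in these degrees, the global minimizers of the Landau--Brazovskii and Ohta--Kawasaki energies have the full symmetry of the icosahedron or of the $600$-cell.
\end{abstract}

\section{Introduction}

Icosahedral order is observed in supercooled liquids, metallic glasses, colloidal clusters and viral shells. Frank \cite{Frank} pointed out that it is locally favorable for simple atoms, although no periodic crystal has this symmetry. Steinhardt, Nelson and Ronchetti \cite{SNR} introduced the standard tool for detecting it. The distribution of bond directions is expanded in spherical harmonics, with coefficients $Q_{nm}$, and one forms the rotation invariant quantity
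\begin{equation}\label{What}
\widehat W_n:=\Big(\sum_m|Q_{nm}|^2\Big)^{-3/2}\sum_{m_1+m_2+m_3=0}
\begin{pmatrix}n&n&n\\ m_1&m_2&m_3\end{pmatrix}Q_{nm_1}Q_{nm_2}Q_{nm_3},
\end{equation}
where the array is a Wigner $3j$ symbol. An icosahedral cluster has $\widehat W_6=-11/\sqrt{4199}\approx-0.169754$, and this is routinely taken to be the extreme value.

The same quantity governs the Landau theory of the ordering transition. Consider an energy of Landau--Brazovskii type \cite{Braz} on the unit sphere,
\begin{equation}\label{energy}
\cE_\eps[u]:=\frac12Q[u]+\int_{\Sph^d}\Big(\frac{\tau\eps^2}{2}u^2-\frac\eps3u^3+\frac14u^4\Big)\,d\xi .
\end{equation}
Here $u$ is the deviation of a density from the uniform state, $d\xi$ is the uniform probability measure, $\tau$ is a reduced temperature, and $\eps>0$ is small. The nonnegative quadratic form $Q$ vanishes exactly on the harmonics of one degree $n$. The main example is $Q[u]=\int(\Delta u+n(n+d-1)u)^2\,d\xi$. As $\eps\to0^+$, only harmonics of degree $n$ remain in competition, and those with a large third moment are favored. In flat space this is the argument of Alexander and McTague \cite{AM}. On the sphere it leads to the problem
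\begin{equation}\label{problem}
\text{maximize }\int_{\Sph^d}u^3\,d\xi\quad\text{among real harmonics of degree $n$ with }\int_{\Sph^d}u^2\,d\xi=1 .
\end{equation}
For $d=2$ and even $n$, the integral is a fixed nonzero multiple of \eqref{What}.

Problem \eqref{problem} goes back to Busse's study of convection in spherical shells \cite{Busse} (see also \cite{Sattinger}). The icosahedral solution for $n=6$ was put forward in \cite{Busse,SNR}, and numerical computations point to icosahedral solutions for $n=10$ and $n=12$ as well \cite{Matthews}. On $\Sph^3$, icosahedral order extends without defects to the polytope $\{3,3,5\}$, or $600$-cell. Nelson and Widom \cite{NW} based a Landau theory of glasses on this polytope, with the conjecture that it solves \eqref{problem} for $d=3$ and $n=12$.

In this paper we solve \eqref{problem} in these four cases, with no symmetry assumed of the competitors. The unknown ranges over a space of dimension $13$, $21$, $25$ and $169$, respectively.

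To explain the approach, take $d=2$ and $n=6$. For even $L\le12$, let $I_L\ge0$ be the squared norm of the component of $u^2$ of degree $L$, suitably normalized. The four factors of $u^4$ can be paired in three ways, and this produces linear relations among the $I_L$. One of them is
\[
109\,I_2+11\,I_6+I_8=121 .
\]
Hence $I_6\le11$, which bounds $\int u^3\,d\xi$ by the Cauchy--Schwarz inequality. There are no icosahedral harmonics of degree $2$ or $8$, so the icosahedron attains the bound.

Two further difficulties arise. In degrees $10$ and $12$ such relations give the maximum but do not identify the maximizers. We identify them by showing that the component of degree $6$ of $u^2$ is itself extremal. On $\Sph^3$ the cubic form is the tensor square of the one on $\Sph^2$, and we must exclude competitors that are not tensor products. This requires the antisymmetric parts of the Clebsch--Gordan decomposition, which play no role in the inequalities on $\Sph^2$.

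The argument depends on the absence of icosahedral harmonics in sufficiently many degrees. We make no claim about other values of $n$, such as $n=8$ or $n=18$.

\section{Preliminaries, Notation, and Main Results}

Let $\cH_n(\Sph^d)$ be the space of real spherical harmonics of degree $n$, with the norm $|\cdot|$ of $L^2(d\xi)$, and set
\[
T[u]:=\int_{\Sph^d}u^3\,d\xi,\qquad K[u]:=\int_{\Sph^d}u^4\,d\xi .
\]
Throughout the paper
\begin{equation}\label{cases}
(d,n)\in\{(2,6),\ (2,10),\ (2,12),\ (3,12)\}.
\end{equation}

\begin{definition}
Let $\Gamma\subset O(d+1)$ be the symmetry group of a regular icosahedron if $d=2$, and of a regular $600$-cell if $d=3$. The $\Gamma$-invariant elements of $\cH_n(\Sph^d)$ form a line. We denote by $u_*$ the unit vector on this line with $T[u_*]>0$, and by $\cO$ its orbit under $SO(d+1)$. We write $T_*:=T[u_*]$ and $K_*:=K[u_*]$.
\end{definition}

The proofs will show that $T$ does not vanish on this line, so that $u_*$ is well defined.

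Problem \eqref{problem} and the associated Landau energies have been studied by many authors. The case $(2,6)$ is treated in \cite{Busse,SNR}, by Jari\'c \cite{Jaric}, and by Rudnick and Bruinsma \cite{RB}, who describe the joint range of the cubic and quartic invariants and find the icosahedral state at its boundary. Matthews \cite{Matthews} computes the preferred patterns in higher degrees. Dharmavaram et al.\ \cite{DXKRB} find numerically that the icosahedral states are stable for $n=6,10,12$ and $18$. To our knowledge, these conclusions rest on comparisons among symmetric states, on local stability, or on numerical minimization, and no proof of global optimality has been given in any of the cases \eqref{cases}.

\begin{theo}\label{cubicThm}
(Cubic Inequality) There exists $c>0$ such that
\begin{equation}\label{cubic}
T[u]\le T_*-c\,\dist(u,\cO)^2
\end{equation}
for every $u\in\cH_n(\Sph^d)$ with $|u|=1$. For $d=3$ we have $T_*=121\sqrt{13}/323$. For $d=2$ the bound $|T[u]|\le T_*$ reads
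\begin{equation}\label{Wbounds}
\widehat W_6^2\le\frac{121}{4199},\qquad
\widehat W_{10}^2\le\frac{586625}{66435201},\qquad
\widehat W_{12}^2\le\frac{17822511}{1816991375}.
\end{equation}
\end{theo}

In \eqref{energy}, a smaller cubic term could be compensated by a smaller quartic term. The next theorem limits this effect.

\begin{theo}\label{quarticThm}
(Quartic Inequality) Let $\eta=0,\ \frac1{60},\ \frac1{60},\ \frac{23}{25}$ in the four cases \eqref{cases}, respectively. Then
\begin{equation}\label{quartic}
K[u]\ge K_*\Big(1-\eta\Big(1-\frac{T[u]^2}{T_*^2}\Big)\Big)
\end{equation}
for every $u\in\cH_n(\Sph^d)$ with $|u|=1$.
\end{theo}

We apply these inequalities to \eqref{energy} under the following conditions.

\begin{hypotheses}\label{hyp}
We have $Q[u]=\sum_{j\ge0}\omega_j|u_j|^2$, where $u_j$ is the component of $u$ in $\cH_j(\Sph^d)$, and
\begin{enumerate}
\item $\omega_n=0$;
\item there exists $c>0$ such that $\omega_j\ge c(1+j^2)$ for all $j\ne n$.
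\end{enumerate}
The value $\omega_0=\infty$ is allowed and stands for the constraint $\int u\,d\xi=0$.
\end{hypotheses}

\begin{remark}
Let $\lambda_j:=j(j+d-1)$. After subtracting its minimum over $j$, the symbol $(\lambda_j-k^2)^2$ of the Landau--Brazovskii energy satisfies Hypotheses \ref{hyp}, provided that this minimum is attained only at $j=n$. The same is true of the symbol $\lambda_j+k^4/\lambda_j$ of the Ohta--Kawasaki energy.
\end{remark}

We minimize over the Hilbert space $\cX:=\{u\in L^2:Q[u]<\infty\}$ with norm $\|u\|^2:=|u|^2+Q[u]$. Set
\[
\tau_c:=\frac{2T_*^2}{9K_*},\qquad
\tau_1:=\Big(\frac3\eta-\frac2{\eta^2}\Big)\tau_c,\qquad
a_\tau:=\frac{T_*+\sqrt{T_*^2-4K_*\tau}}{2K_*}.
\]
Thus $\tau_1$ equals $-\infty$, $-7020\,\tau_c$, $-7020\,\tau_c$ and $\frac{475}{529}\tau_c$ in the four cases.

\begin{theo}\label{groundThm}
(Ground States) Assume Hypotheses \ref{hyp} and fix $\tau\in\R$. For all sufficiently small $\eps>0$ the following hold.
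\begin{enumerate}
\item If $\tau>\tau_c$, then $0$ is the only minimizer of $\cE_\eps$ in $\cX$.
\item If $\tau_1<\tau<\tau_c$, then the minimizers of $\cE_\eps$ in $\cX$ are exactly the rotations of one $\Gamma$-invariant function $u_\eps$, and $u_\eps/\eps\to a_\tau u_*$ in $\cX$ as $\eps\to0^+$.
\end{enumerate}
\end{theo}

\begin{remark}
Combining the pairing relations with positivity is the principle of the conformal bootstrap \cite{RRTV}. It has been applied to products of Laplace eigenfunctions in \cite{BH,KMP}, and a related symmetrization underlies Foschi's sharp restriction theorem \cite{Foschi}. The relations themselves belong to classical invariant theory and are also familiar for spinor condensates \cite{KU}. All constants in our sign checks are rational numbers defined by finite formulas. Decimals denote their rounded values.
\end{remark}

We close the section by recalling some classical facts (see \cite{Olver} for the invariant theory). Write $V_\ell:=\cH_\ell(\Sph^2)$.

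\smallskip
\noindent\emph{Clebsch--Gordan decomposition.} The space $V_k\otimes V_\ell$ is the orthogonal sum of one copy of each $V_L$ with $|k-\ell|\le L\le k+\ell$. Let $\Pi_L$ be the projection onto this copy, and let $(yx)_L\in V_L$ be the image of $\Pi_L(y\otimes x)$ under a fixed equivariant isometry. If $k=\ell$, the symmetric tensors are the sum of the copies with $L$ even. An invariant trilinear form on $V_k\times V_\ell\times V_L$ is unique up to a factor.

\smallskip
\noindent\emph{Icosahedral harmonics.} The dimension of the subspace of $V_L$ fixed by the rotations of the icosahedron is the coefficient of $z^L$ in
\begin{equation}\label{molien}
\frac{1+z^{15}}{(1-z^6)(1-z^{10})}=1+z^6+z^{10}+z^{12}+z^{15}+\cdots .
\end{equation}

\smallskip
\noindent\emph{Binary forms.} For $a,b\in\C^2$ put $[ab]:=a_1b_2-a_2b_1$, and let
\[
\hat a:=2^{-1/2}\big(i(a_1^2-a_2^2),\ a_1^2+a_2^2,\ 2ia_1a_2\big),
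\]
so that $\hat a\cdot\hat b=[ab]^2$. Extend the scalar product of $V_\ell$ bilinearly. The harmonics $a^{(\ell)}(\xi):=\mathrm{const}\cdot(\hat a\cdot\xi)^\ell$ span $V_\ell\otimes\C$, and we choose the positive constant so that $\langle a^{(\ell)},b^{(\ell)}\rangle=[ab]^{2\ell}$. Sending $a^{(\ell)}$ to $[a\zeta]^{2\ell}$ identifies $V_\ell\otimes\C$ with the binary forms of degree $2\ell$ in $\zeta$, on which $SL_2(\C)$ acts. Under this identification the maps $(yx)_L$ are nonzero multiples of the transvectants. The zeros of the form of a real harmonic occur in antipodal pairs.

An invariant quadrilinear form $f$ on $V_\ell$ is determined by its values $f(a^{(\ell)},b^{(\ell)},c^{(\ell)},d^{(\ell)})$. These are given by a homogeneous polynomial of degree $2\ell$ in
\[
r:=[ab][cd],\qquad s:=[ac][db],\qquad t:=[ad][bc],\qquad r+s+t=0 .
\]
We identify $f$ with this polynomial $f(r,s,t)$. Permuting the four arguments of $f$ amounts to permuting $r,s,t$, and every permutation of $r,s,t$ arises in this way.

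\section{Recoupling Propositions}

The formulas in this section are versions of Racah's recoupling identities \cite{Racah}. We include proofs in order to fix the normalizations. Let $P_L$ be the Legendre polynomial. For $0\le L\le2\ell$ define
\[
\pi_L(x_1,x_2,x_3,x_4):=\langle(x_1x_2)_L,(x_3x_4)_L\rangle,\qquad
e_L:=r^{2\ell}P_L\Big(\frac{t-s}r\Big),
\]
and
\[
c_L:=\frac{(2\ell)!^2}{(2\ell-L)!\,(2\ell+L+1)!}.
\]

\begin{proposition}\label{projProp}
We have $\pi_L=(2L+1)c_L\,e_L$.
\end{proposition}

\begin{proof}
Up to a constant, $(a^{(\ell)}b^{(\ell)})_L$ is the form $[ab]^{2\ell-L}[a\zeta]^L[b\zeta]^L$. The scalar product of two products of linear forms is the average, over all matchings of their factors, of the product of the brackets. Therefore
\begin{equation}\label{match}
\binom{2L}L\big\langle[a\zeta]^L[b\zeta]^L,[c\zeta]^L[d\zeta]^L\big\rangle
=\sum_j\binom Lj^2(-s)^jt^{L-j}=r^LP_L\Big(\frac{t-s}r\Big),
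\end{equation}
and $\pi_L$ is a multiple of $e_L$. The projections add up to the identity, so $\sum_L\pi_L=s^{2\ell}$. Setting $r=-1$ and $z=s-t$, we read off the constants from the expansion $(\frac{1+z}2)^{2\ell}=\sum_L(2L+1)c_LP_L(z)$.
\end{proof}

For $\ell\ge6$ and $0\le J,m\le12$ put
\begin{equation}\label{Phi}
\Phi_J(m):=\sum_{j=0}^{J}(-1)^j\binom Jj\binom{J+j}j
\frac{\binom mj\binom{2\ell+13-m}j}{\binom{12}j\binom{2\ell}j}.
\end{equation}

\begin{proposition}\label{racahProp}
There exist nonzero constants $\gamma_J$, depending on $\ell$, such that for all $y\in V_6$, $x\in V_\ell$ and $L=\ell+6-m$,
\begin{equation}\label{mixed}
\frac{|(yx)_L|^2}{2L+1}=\sum_{J=0,2,\dots,12}\gamma_J\,\Phi_J(m)\,\langle(yy)_J,(xx)_J\rangle .
\end{equation}
Moreover, if $\ell=6$ and $J$ is even, then
\begin{equation}\label{cross}
e_J(s,t,r)=\sum_{L=0}^{12}\Phi_J(12-L)\,\pi_L(r,s,t).
\end{equation}
\end{proposition}

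\begin{proof}
For $0\le J\le12$ define an operator $O_J$ on $V_6\otimes V_\ell$ by
\[
\langle O_J(y\otimes x),y'\otimes x'\rangle:=\langle(yy')_J,(xx')_J\rangle .
\]
Evaluate this at $(y,x,y',x')=(a^{(6)},b^{(\ell)},c^{(6)},d^{(\ell)})$. By \eqref{match} with $b$ and $c$ exchanged, the result is a nonzero multiple of
\begin{equation}\label{Osymbol}
[ac]^{12}[bd]^{2\ell}P_J\Big(1+\frac{2r}s\Big)
=\sum_j(-1)^j\binom Jj\binom{J+j}j[ab]^j[cd]^j[ac]^{12-j}[bd]^{2\ell-j}.
\end{equation}
View the complexification of $V_6\otimes V_\ell$ as the space of forms of bidegree $(12,2\ell)$ in $(\zeta,\zeta')$, and let $\Omega:=\partial_{\zeta_1}\partial_{\zeta_2'}-\partial_{\zeta_2}\partial_{\zeta_1'}$. The $j$th monomial in \eqref{Osymbol} corresponds to the operator
\[
\frac{(12-j)!\,(2\ell-j)!}{12!\,(2\ell)!}\,[\zeta\zeta']^j\,\Omega^j .
\]
The copy of $V_{\ell+6-m}$ consists of the forms $[\zeta\zeta']^mh$ with $\Omega h=0$. For these,
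\[
\Omega^j([\zeta\zeta']^mh)=j!^2\binom mj\binom{2\ell+13-m}j[\zeta\zeta']^{m-j}h .
\]
Hence \eqref{Osymbol} corresponds to $\sum_m\Phi_J(m)\Pi_{\ell+6-m}$. For $\ell=6$ this is \eqref{cross}.

The thirteen operators $O_J$ are nonzero, and by their definition they are mutually orthogonal in the Hilbert--Schmidt product. They therefore form an orthogonal basis of the span of the thirteen projections $\Pi_L$, and
\[
\Pi_L=\sum_J\frac{\tr(\Pi_LO_J)}{\tr(O_J^2)}\,O_J .
\]
Here $\tr(\Pi_LO_J)$ equals $(2L+1)\Phi_J(m)$ times a nonzero factor independent of $m$. Evaluating the quadratic forms at $y\otimes x$ gives \eqref{mixed}, since $(yy)_J=0$ for odd $J$.
\end{proof}

\section{Proof of the Inequalities on $\Sph^2$}\label{secS2}

In this section $d=2$ and $\ell=n\in\{6,10,12\}$. We write $x$ for a unit vector of $V_\ell$ and $x_*$ for $u_*$. We prove \eqref{Wbounds} and \eqref{quartic}. The remainder term in \eqref{cubic} is obtained in the next section.

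For even $L$, Proposition \ref{projProp} gives
\[
I_L(x):=e_L(x,x,x,x)=\frac{|(xx)_L|^2}{(2L+1)c_L}\ge0,\qquad I_0(x)=1 .
\]
The polynomial
\[
S_L:=e_L(r,s,t)+e_L(s,t,r)+e_L(t,r,s)
\]
is symmetric, and $S_L(x,x,x,x)=3I_L(x)$. Thus every linear relation among the $S_L$ holds among the numbers $I_L(x)$.

A basis of the symmetric polynomials of degree $2\ell$ is given by
\[
p^{\ell-3j}q^j,\quad 0\le j\le\ell/3,\qquad\text{where } p:=\tfrac12(r^2+s^2+t^2),\quad q:=(rst)^2 .
\]
The expansions of the $S_L$ are derived in the Appendix and listed in Table \ref{tabS}. We also show there that the form $\int x_1x_2x_3x_4\,d\xi$ is a positive multiple of
\begin{equation}\label{M}
M:=\sum_{0\le j\le\ell/3}\frac{(2\ell-2j)!}{(\ell-j)!\,(\ell-3j)!\,j!^2}\;p^{\ell-3j}q^j .
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|rrrrr|}
\hline
$\ell$& &$j=0$&$j=1$&$j=2$&$j=3$&$j=4$\\ \hline
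6&$S_0$&2&24&3&&\\
&$S_2$&2&$-30$&$-15$&&\\
&$S_6$&2&402&$-1761$&&\\
&$S_8$&2&1752&21369&&\\
&$S_{10}$&2&189510&$-267165$&&\\
&$M$&924&5040&420&&\\ \hline
10&$S_0$&2&80&175&20&\\
&$S_2$&2&$-22$&$-335$&$-82$&\\
&$S_4$&2&$-120$&925&660&\\
&$S_6$&2&122&$-329$&$-5566$&\\
&$S_8$&2&1232&$-14129$&42884&\\
&$S_{10}$&2&3930&19425&$-227790$&\\
&$S_{14}$&2&17930&2618175&64048710&\\
&$M$&184756&3500640&5405400&480480&\\ \hline
12&$S_0$&2&120&504&224&3\\
&$S_2$&2&$-6$&$-672$&$-658$&$-15$\\
&$S_4$&2&$-160$&994&3584&153\\
&$S_6$&2&$-6$&2226&$-18130$&$-1761$\\
&$S_8$&2&984&$-15984$&62240&21369\\
&$S_{12}$&2&8544&272178&$-2438160$&3405015\\
&$S_{14}$&2&17130&1990674&1466850&$-43982415$\\
&$M$&2704156&77597520&232792560&81681600&900900\\ \hline
\end{tabular}
\caption{Coefficients of $p^{\ell-3j}q^j$.}\label{tabS}
\end{table}

Let $Z:=\{2,8\}$ if $\ell=6$, and $Z:=\{2,4,8,14\}$ otherwise. By \eqref{molien},
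\begin{equation}\label{zeros}
I_L(x_*)=0\quad\text{for all }L\in Z .
\end{equation}

\noindent\emph{Step 1.} The rows of Table \ref{tabS} satisfy the following identities, for $\ell=6,10,12$ respectively:
\begin{align}
121S_0-11S_6&=109S_2+S_8,\label{id6}\\
33(154375S_0-3468S_{10})&=2950700S_2+1835592S_4+193375S_8+264S_{14},\nonumber\\
299(160402599S_0-954845S_{12})&=3329789580S_2+35600378121S_4\nonumber\\
&\quad+8718252885S_8+26457860S_{14}.\nonumber
\end{align}
Hence there are constants $b_L>0$ such that
\begin{equation}\label{sumrule}
\kappa-I_\ell(x)=\sum_{L\in Z}b_LI_L(x),\qquad\text{where }\ \kappa=11,\ \ \frac{154375}{3468},\ \ \frac{160402599}{954845}.
\end{equation}
By \eqref{zeros} we have $I_\ell(x)\le\kappa=I_\ell(x_*)$.

The uniqueness of trilinear forms gives $T[x]=C_\ell\langle(xx)_\ell,x\rangle$. The constant is nonzero because $\int_{-1}^1P_\ell^3>0$ for even $\ell$, and we choose the sign of the isometry so that $C_\ell>0$. The vector $(x_*x_*)_\ell$ is nonzero and icosahedral, hence a multiple of $x_*$. With the sign of $x_*$ fixed by $T[x_*]>0$, we get
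\begin{equation}\label{idem}
(x_*x_*)_\ell=\beta x_*,\qquad\beta:=\sqrt{(2\ell+1)c_\ell\,\kappa}.
\end{equation}
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{CS}
\frac{T[x]^2}{T_*^2}\le\frac{I_\ell(x)}\kappa\le1 .
\end{equation}
The $3j$ symbols are the components of the invariant trilinear form of norm one. Therefore
\[
\widehat W_\ell^2=\frac{\langle(xx)_\ell,x\rangle^2}{2\ell+1}\le c_\ell\,\kappa,
\]
with equality at $x_*$. This is \eqref{Wbounds}.

\medskip
\noindent\emph{Step 2.} For $\ell=6$ and $\ell=10$, Table \ref{tabS} gives, respectively,
\begin{align*}
99M&=34485S_0+11248S_2+5S_8,\\
357(9M-64S_{10})&=188727175S_0+92110700S_2+15949791S_4 .
\end{align*}
For $\ell=12$ the rows $S_0,S_2,S_4,S_8,S_{14}$ form a basis, in which $M-80S_{12}$ has the coordinates
\[
798024.31,\qquad450601.98,\qquad103119.62,\qquad245.53,\qquad6.55 .
\]
In all three cases, $K[x]$ is thus a fixed positive multiple of
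\[
A_0+A_1I_\ell(x)+\sum_{L\in Z}b_L'I_L(x),\qquad A_0>0,\quad A_1\ge0,\quad b'_L\ge0 .
\]
By \eqref{zeros},
\[
\frac{K[x]}{K_*}\ge1-\eta'\Big(1-\frac{I_\ell(x)}\kappa\Big),\qquad\eta':=\frac{A_1\kappa}{A_0+A_1\kappa}.
\]
The values of $\eta'$ are $0$, $0.00536$ and $0.01656$, so $\eta'\le\eta$. Together with \eqref{CS}, this proves Theorem \ref{quarticThm} for $d=2$.

\begin{remark}\label{spanRem}
We record two more consequences of Table \ref{tabS}. First, $S_0$ and the $S_L$ with $L\in Z$ span all symmetric polynomials of degree $2\ell$. Hence, for every even $J$,
\begin{equation}\label{allI}
|I_J(x)-I_J(x_*)|\le C\sum_{L\in Z}I_L(x).
\end{equation}
Second, $I_J(x_*)$ is the coefficient of $S_0$ in any expansion of $S_J$ in this spanning set. This gives $I_6(x_*)=1331/1156$ for $\ell=10$ and $I_6(x_*)=150579/190969$ for $\ell=12$. For $\ell=6$ we have
\begin{equation}\label{id610}
36309S_0-9S_{10}=36157S_2+143S_8,
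\end{equation}
so $I_{10}(x_*)=12103/3$. In this case also $I_{12}(x_*)>0$, since $(x_*x_*)_{12}$ corresponds to the square of a nonzero binary form.
\end{remark}

\section{Proof of the Stability Estimate on $\Sph^2$}

We denote by $\cO_6$ the orbit $\cO$ in the case $(d,n)=(2,6)$. The first step of the next proof is essentially Wedekind's characterization of the icosahedral form by the vanishing of its fourth transvectant (see \cite{Klein}). The second is the convexity argument of Kempf and Ness \cite{KN}.

\begin{proposition}\label{wedProp}
There exists $C>0$ such that $\dist(y,\cO_6\cup-\cO_6)\le C\,|(yy)_8|$ for every unit vector $y\in V_6$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Write binary forms of degree $12$ as polynomials in one variable $z$. Up to a constant, $(z^iz^k)_8=\vartheta(i,k)z^{i+k-4}$, where
\[
\vartheta(i,k):=\sum_{j=0}^4(-1)^j\binom4j\,i^{\underline{4-j}}\,(12-i)^{\underline j}\,k^{\underline j}\,(12-k)^{\underline{4-j}}
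\]
and underlined exponents denote falling factorials. In particular,
\[
\vartheta(k,k)=1080\,k(k-1)(11-k)(12-k),\qquad\vartheta(1,k)=11880\,k(k-1)(k-2)(k-6).
\]
Suppose that $y$ is a real unit vector with $(yy)_8=0$, and let $f$ be its form. The zeros of $f$ come in antipodal pairs, so they have multiplicity at most $6$. Moving a zero to the origin and looking at the lowest order term of $(ff)_8$, we see that it is simple.

After a substitution $z\mapsto z/(1+\alpha z)$ and multiplication by a constant, we may assume that $f=z+\sum_{k\ge3}a_kz^k$. The coefficient of $z^{k-3}$ in the equation $(ff)_8=0$ reads
\[
2\vartheta(1,k)a_k+\sum_{i+j=k+1,\ i,j\ge3}\vartheta(i,j)a_ia_j=0 .
\]
Hence $a_3=a_4=a_5=0$, and $f$ is determined by $a_6$. If $a_6=0$, then $f=z$, which has a multiple zero at infinity. So $a_6\ne0$, and rescaling $z$ and $f$ makes $a_6=1$. All of this applies to $x_*$ as well. Therefore $y=\lambda gx_*$ for some $\lambda\in\C$ and $g\in SL_2(\C)$.

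\emph{Step 2.} Write $g=ke^H$ with $k\in SU(2)$ and $H$ Hermitian and traceless. On $V_6\otimes\C$, the element $H$ acts as $i$ times a real antisymmetric operator. Thus $\langle Hv,\bar v\rangle=0$ whenever $v$ is a complex multiple of a real vector. This holds for $v=x_*$ and for $v=e^Hx_*$. Consequently the convex function $\theta\mapsto|e^{\theta H}x_*|^2$ has critical points at $0$ and $1$, and so it is constant between them. It follows that $Hx_*=0$ and $y=\pm kx_*$.

\emph{Step 3.} Let $f$ be normalized as in Step 1. If $h\ne0$ and $(fh)_8=0$, then the order $k$ of vanishing of $h$ at the origin satisfies $\vartheta(1,k)=0$, that is, $k\in\{0,1,2,6\}$. Hence the kernel of $h\mapsto(x_*h)_8$ has dimension at most $4$. It contains $x_*$ and the three-dimensional tangent space of $\cO_6$ at $x_*$, so it is spanned by them. Within the unit sphere, the differential of $y\mapsto(yy)_8$ is therefore injective on the normal spaces of $\pm\cO_6$. This proves the estimate near $\pm\cO_6$. Elsewhere it follows from Step 2 and compactness.
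\end{proof}

\begin{proof}[Proof of Theorem \ref{cubicThm} for $d=2$]
Let $\delta:=T_*-T[x]\ge0$. We must show that $\dist(x,\cO)^2=O(\delta)$, and we may assume that $\delta$ is small. By \eqref{sumrule} and \eqref{CS},
\begin{equation}\label{smallZ}
I_L(x)=O(\delta)\quad\text{for all }L\in Z .
\end{equation}
If $\ell=6$, the claim follows from Proposition \ref{wedProp}, because $T<0$ near $-\cO_6$. From now on let $\ell\in\{10,12\}$. A star indicates the value of a quantity at $x=x_*$.

\medskip
\noindent\emph{Step 1.} Put $w_J:=(xx)_J$. By \eqref{allI}, \eqref{smallZ} and \eqref{idem},
\begin{equation}\label{w}
|w_J|^2=|w_J^*|^2+O(\delta),\qquad
|w_\ell-\beta x|^2=|w_\ell|^2-2\beta\langle w_\ell,x\rangle+\beta^2=O(\delta).
\end{equation}
Remark \ref{spanRem} shows that $w_6^*\ne0$. We may therefore define
\[
y:=\frac{w_6}{|w_6|},\qquad\rho:=\dist(y,\cO_6\cup-\cO_6),\qquad\delta':=\delta+\rho\sqrt\delta,
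\]
and
\[
X_m:=\frac{|(yx)_{\ell+6-m}|^2}{2(\ell+6-m)+1},\qquad Y_J:=\langle(yy)_J,w_J\rangle .
\]
Note that $y_*$ is an icosahedral harmonic of degree $6$. For $J=2,4,8$ we have $|(yy)_J|=O(\rho)$ by \eqref{molien}, and so $Y_J=O(\delta')$. Since $Y_0$ is constant, \eqref{mixed} gives
\begin{equation}\label{XY}
X_m-X_m^*=\sum_{J=6,10,12}\gamma_J\Phi_J(m)(Y_J-Y_J^*)+O(\delta').
\end{equation}

\noindent\emph{Step 2.} We claim that
\begin{equation}\label{Yclose}
Y_J-Y_J^*=O(\delta')\quad\text{for }J=6,10,12 .
\end{equation}
For $m=5,7,9$ the degree $\ell+6-m$ is odd and less than $15$. Hence $X_m^*=0\le X_m$ by \eqref{molien}. For $m=6$, the Cauchy--Schwarz inequality and the uniqueness of trilinear forms give
\[
|(yx)_\ell|^2\ge\langle(yx)_\ell,x\rangle^2=C\langle y,w_6\rangle^2=C|w_6|^2 .
\]
Equality holds at $x_*$, because $(y_*x_*)_\ell$ is a multiple of $x_*$. By \eqref{w} we conclude that $X_6\ge X_6^*-O(\delta)$.

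Now consider the matrix $(\Phi_J(m))$ with rows $J=6,10,12$ and columns $m=5,6,7,9$. By \eqref{Phi}, after multiplying each row by a positive number, it equals
\[
\begin{pmatrix}
-577690&167263&733893&-233220\\
-6334&2499&4149&-900\\
-90&196&-324&-375
\end{pmatrix}\qquad\text{for }\ell=10,
\]
and
\[
\begin{pmatrix}
-848844&-66283&792081&38657\\
-1089802&101388&1013948&-606825\\
-8721&17136&-25296&-22475
\end{pmatrix}\qquad\text{for }\ell=12.
\]
Both matrices have rank $3$. Their kernels are spanned by the positive vectors
\[
(201195,\ 378879,\ 93841,\ 68662)
\]
and
\[
(170565472,\ 677688675,\ 230154353,\ 191474400).
\]
By \eqref{XY}, a combination of the four differences $X_m-X_m^*$ with positive coefficients is $O(\delta')$. Each difference is bounded below by $-O(\delta)$, so each is $O(\delta')$. Since the rank is $3$, \eqref{XY} now implies \eqref{Yclose}.

\medskip
\noindent\emph{Step 3.} We have $Y_6=|w_6|\langle(yy)_6,y\rangle$. Hence \eqref{Yclose} and \eqref{w} give $T[y]=T[y_*]+O(\delta')$. The theorem in degree $6$, applied to $y$ or to $-y$, yields $\rho^2=O(\delta+\rho\sqrt\delta)$. Therefore $\rho^2=O(\delta)$ and $\delta'=O(\delta)$. After rotating $x$, we may assume that $y$ is within $O(\sqrt\delta)$ of $y_*$ or of $-y_*$.

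Let $v:=(yy)_\ell$. Then $|v-v_*|=O(\sqrt\delta)$. Moreover, \eqref{allI} in degree $6$ gives $|v|^2=|v_*|^2+O(\delta)$. The vector $v_*$ is icosahedral, and it is nonzero by Remark \ref{spanRem}. So $v_*=\lambda w_\ell^*$ with $\lambda\ne0$. Using \eqref{Yclose} with $J=\ell$, we obtain
\[
|v-\lambda w_\ell|^2=|v|^2-2\lambda Y_\ell+\lambda^2|w_\ell|^2=|v_*-\lambda w_\ell^*|^2+O(\delta)=O(\delta).
\]
Thus $|w_\ell-w_\ell^*|=O(\sqrt\delta)$. By \eqref{w} and \eqref{idem}, this gives $|x-x_*|=O(\sqrt\delta)$.
\end{proof}

\section{Proof of the Inequalities on $\Sph^3$}

In this section $\ell=6$, and $x_*\in V_6$ is the icosahedral harmonic of Section \ref{secS2}. We identify $\Sph^3$ with $SU(2)$, and the vertices of the $600$-cell with the binary icosahedral group. Let $R(g)$ denote the action of $g\in SU(2)$ on $V_6$. By the Peter--Weyl theorem, the unit vectors of $\cH_{12}(\Sph^3)$ are the functions
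\[
u(g)=\sqrt{13}\,\tr\big(A^{\mathsf T}R(g)\big),
\]
where $A$ is a real operator on $V_6$ with Hilbert--Schmidt norm $|A|=1$. The function $u_*$ corresponds to $A=x_*x_*^{\mathsf T}$. By \eqref{idem}, the component of degree $12$ of $u_*^2$ is $\sqrt{13}\,\beta^2u_*$, where $\beta^2=121/323$. This gives the value of $T_*$ in Theorem \ref{cubicThm}.

Regard quadrilinear forms as elements of $V_6^{\otimes4}$ and define
\[
\nu(f,h):=\tfrac12\big(\langle f,A^{\otimes4}h\rangle+\langle h,A^{\otimes4}f\rangle\big).
\]
This symmetric bilinear form does not change when the same permutation of $r,s,t$ is applied to $f$ and to $h$. Moreover $\nu(e_0,e_0)=1$ and
\[
\nu_{LJ}:=\nu(\pi_L,\pi_J)=\tfrac12\big(|\Pi_L(A\otimes A)\Pi_J|^2+|\Pi_J(A\otimes A)\Pi_L|^2\big)\ge0 .
\]
Since $u^2=13\tr((A\otimes A)^{\mathsf T}R\otimes R)$, Schur orthogonality shows that the component of $u^2$ in $\cH_{2L}(\Sph^3)$ has squared norm
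\[
\mu_L:=\frac{169}{2L+1}\,\nu_{LL},\qquad0\le L\le12 .
\]
Define
\[
f_6:=\frac{e_6}{11}=\frac{323}{121}\pi_6,\qquad f_{10}:=\frac{3e_{10}}{12103}=\frac{391}{147}\pi_{10}.
\]
Both forms take the value $1$ at $(x_*,x_*,x_*,x_*)$. Hence, for $L=6,10$,
\[
\theta_L:=\nu(f_L,f_L)=\frac{\mu_L}{\mu_L^*},\qquad\text{where }\ \mu_6^*=\frac{190333}{104329},\quad\mu_{10}^*=\frac{173901}{152881}.
\]
As $\mu_6^*=T_*^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS3}
T[u]^2\le\mu_6=T_*^2\,\theta_6 .
\end{equation}

\noindent\emph{Step 1.} We first derive a formula for $1-\theta_L$. If $f$ is symmetric in $s$ and $t$, write
\[
f':=f(s,t,r),\qquad f'':=f(t,r,s),\qquad f^\circ:=\tfrac13(f+f'+f'').
\]
Let $h$ be a second such polynomial. Among the nine pairings of $f,f',f''$ with $h,h',h''$, the three diagonal ones are equal, and so are the other six. It follows that
\begin{equation}\label{split}
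\nu(f,h)=\nu(f^\circ,h^\circ)+\tfrac13\nu(f'-f'',h'-h'').
\end{equation}
In the first term on the right, $f^\circ$ may be replaced by any polynomial with the same cyclic mean.

We apply this with $f=e_0-f_L$ and $h=e_0+f_L$. By \eqref{id6}, \eqref{id610} and Proposition \ref{projProp}, we have $(e_0-f_L)^\circ=(\alpha_L\pi_2+\alpha_L'\pi_8)^\circ$ with
\[
\alpha_6=\frac{9919}{2662},\qquad\alpha_6'=\frac{3458}{1331},\qquad\alpha_{10}=\frac{173}{42},\qquad\alpha_{10}'=\frac{26}{21}.
\]
By \eqref{cross}, $e_0'=\sum_J\pi_J$ and $f_L'=\sum_J\phi_L(J)\pi_J$, where
\[
\phi_6(J):=\tfrac1{11}\Phi_6(12-J),\qquad\phi_{10}(J):=\tfrac3{12103}\Phi_{10}(12-J).
\]
Passing from $f'$ to $f''$ multiplies the coefficient of $\pi_J$ by $(-1)^J$. We may thus define numbers $h_L(J)$ by
\[
3(e_0+f_L)^\circ=13\pi_0+f_L+2\sum_{J\text{ even}}(1+\phi_L(J))\pi_J=:\sum_{J\text{ even}}h_L(J)\pi_J .
\]
Using the symmetry of $\nu$, we obtain from \eqref{split} the identity
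\begin{equation}\label{master}
1-\theta_L=\frac13\sum_{J\text{ even}}h_L(J)\big(\alpha_L\nu_{2J}+\alpha_L'\nu_{8J}\big)
+\frac43\sum_{J,J'\text{ odd}}\big(1-\phi_L(J)\phi_L(J')\big)\nu_{JJ'} .
\end{equation}
The coefficients are listed in Table \ref{tabPhi}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|rrrrrrr|}
\hline
$J$&0&2&4&6&8&10&12\\ \hline
$\phi_6$&2.6694&$-0.3640$&$-0.7137$&0.9867&$-0.8847$&1.0888&0.0909\\
$\phi_{10}$&4.2967&$-1.5345$&$-0.1444$&1.7526&0.5350&0.0343&0.0002\\
$h_6$&20.3388&1.2720&0.5725&6.6427&0.2307&4.1777&2.1818\\
$h_{10}$&23.5934&$-1.0691$&1.7111&5.5052&3.0699&4.7285&2.0005\\
$g_2$&155.44&20.20&0.06&59.83&$-9.78$&32.41&18.86\\
$g_8$&146.93&12.34&2.84&50.71&$-1.80$&30.33&16.42\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|rrrrrr|}
\hline
$J$&1&3&5&7&9&11\\ \hline
$\phi_6$&1.3347&$-1.2134$&0.4604&0.2040&$-0.4442$&$-0.5455$\\
$\phi_{10}$&$-1.3299$&1.8414&$-1.4352$&$-1.1861$&$-0.1658$&$-0.0043$\\
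$\psi$&0.7289&$-0.7364$&0.6532&0.5379&$-0.5694$&$-0.8182$\\ \hline
\end{tabular}
\caption{The coefficients in \eqref{master}. The rows $\psi$, $g_2$ and $g_8$ are defined in Steps 2 and 3.}\label{tabPhi}
\end{table}

\medskip
\noindent\emph{Step 2.} We prove Theorem \ref{cubicThm}. For $L=6$, the coefficients of $\nu_{1,1}$ and $\nu_{3,3}$ in \eqref{master} are negative. We correct them by means of the alternating polynomial
\[
\sigma:=\tfrac9{11}(s-t)(s-r)(t-r)\,rst\,(p^3+2q).
\]
Its Legendre expansion at $r=-1$, together with Proposition \ref{projProp}, gives $\sigma=\sum_{J\text{ odd}}\sigma_J\pi_J$ with
\[
(\sigma_1,\sigma_3,\dots,\sigma_{11})=\tfrac1{26620}\,(-16126,\ 12696,\ 5133,\ 8890,\ -3333,\ -7260).
\]
The polynomial $\sigma$ is invariant under cyclic permutations, while $f_6'-f_6''$ has cyclic mean zero. Therefore $\nu(f_6'-f_6'',\sigma)=0$, that is,
\[
\sum_{J,J'\text{ odd}}\phi_6(J)\,\sigma_{J'}\,\nu_{JJ'}=0 .
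\]
In \eqref{master} we may thus replace $\phi_6(J')$ by $\psi(J'):=\phi_6(J')+\sigma_{J'}$. Table \ref{tabPhi} shows that $\phi_6(J)\psi(J')<0.994$ for all odd $J,J'$, and that $h_6>0$. Hence, for some $c>0$,
\begin{equation}\label{gap}
1-\theta_6\ge c\Big(\sum_{J\text{ even}}\nu_{8J}+\sum_{J,J'\text{ odd}}\nu_{JJ'}\Big)\ge0 .
\end{equation}
By \eqref{CS3}, it follows that $\delta:=T_*-T[u]\ge0$ and that both sums in \eqref{gap} are $O(\delta)$.

The second sum is the squared norm of the restriction of $A\otimes A$ to antisymmetric tensors. It equals $\sum_{i<j}\lambda_i^2\lambda_j^2$, where the $\lambda_i$ are the singular values of $A$. Hence
\[
A=yz^{\mathsf T}+O(\sqrt\delta)
\]
for some unit vectors $y,z\in V_6$. The first sum equals $\frac12(|\Pi_8(A\otimes A)|^2+|(A\otimes A)\Pi_8|^2)$, and so $|(yy)_8|+|(zz)_8|=O(\sqrt\delta)$. By Proposition \ref{wedProp}, there exist $k_1,k_2\in SU(2)$ such that $u$ is within $O(\sqrt\delta)$ of one of the two functions $g\mapsto\pm u_*(k_1^{-1}gk_2)$. For small $\delta$ the sign is positive. This proves \eqref{cubic}.

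\medskip
\noindent\emph{Step 3.} We prove Theorem \ref{quarticThm}. Put
\[
g_2:=\tfrac{10}3\alpha_6h_6-\alpha_{10}h_{10},\qquad g_8:=\tfrac{10}3\alpha_6'h_6-\alpha_{10}'h_{10}.
\]
The two identities \eqref{master} give
\begin{align*}
\frac{10}3(1-\theta_6)-(1-\theta_{10})&=\frac13\sum_{J\text{ even}}\big(g_2(J)\nu_{2J}+g_8(J)\nu_{8J}\big)\\
&\quad+\frac49\sum_{J,J'\text{ odd}}\big(7-10\phi_6(J)\phi_6(J')+3\phi_{10}(J)\phi_{10}(J')\big)\nu_{JJ'} .
\end{align*}
Since $g_2(8)+g_8(2)>0$, the only unknown with a negative total coefficient in the first sum is $\nu_{8,8}$. In the second sum the bracket equals $-5.51$ for $J=J'=1$, and it exceeds $0.35$ for all other pairs. Consequently
\begin{equation}\label{ten}
1-\theta_{10}\le\tfrac{10}3(1-\theta_6)+\tfrac52\nu_{1,1}+\nu_{8,8}.
\end{equation}

Since $-\Delta u=168u$, integration by parts yields
\[
\int|\nabla(u^2)|^2\,d\xi=4\int u^2|\nabla u|^2\,d\xi=224\,K[u].
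\]
The eigenvalue of $-\Delta$ on $\cH_{2L}(\Sph^3)$ is $4L(L+1)$, and $K[u]=\sum_L\mu_L$. Therefore
\[
100K[u]=\sum_{L=0}^{12}\big(156-L(L+1)\big)\mu_L\ge156+114\mu_6+46\mu_{10}+154\mu_1+84\mu_8 .
\]
For $u=u_*$, equality holds and $\mu_1=\mu_8=0$, by \eqref{molien}. Also $154\mu_1+84\mu_8\ge46\mu_{10}^*(\frac52\nu_{1,1}+\nu_{8,8})$. Hence \eqref{ten} implies
\[
100(K[u]-K_*)\ge-\big(114\mu_6^*+\tfrac{460}3\mu_{10}^*\big)(1-\theta_6).
\]
The bracket equals $382.39$, while $100K_*=416.30$, so their ratio is less than $23/25$. By \eqref{CS3} and \eqref{gap}, this proves \eqref{quartic}.

\section{Proof of the Ground State Theorem}

Setting $u=\eps v$, we have $\cE_\eps[u]=\eps^4\cF_\eps[v]$, where
\[
\cF_\eps[v]:=\frac{Q[v]}{2\eps^2}+\int_{\Sph^d}G(v)\,d\xi,\qquad G(v):=\frac\tau2v^2-\frac13v^3+\frac14v^4 .
\]
Let $\cF_0$ be the restriction of $\cF_\eps$ to $\cH_n=\cH_n(\Sph^d)$. It does not depend on $\eps$.

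\medskip
\noindent\emph{Step 1.} We minimize $\cF_0$. Let $a\ge0$, let $x\in\cH_n$ be a unit vector, and put $\theta:=T[x]/T_*\in[-1,1]$. By Theorem \ref{quarticThm},
\begin{equation}\label{F0}
\cF_0[ax]\ge\frac\tau2a^2-\frac13T_*\theta a^3+\frac14K_*\big(1-\eta+\eta\theta^2\big)a^4 .
\end{equation}
Since $1-\eta+\eta\theta^2\ge\theta^2$, we get $\cF_0[ax]\ge\frac12(\tau-\tau_c)a^2$. If $\tau>\tau_c$, then $v_*:=0$ is the only minimizer, and it is nondegenerate.

Now let $\tau_1<\tau<\tau_c$. The function $F(a):=\cF_0[au_*]$ has a unique minimum on $[0,\infty)$, at $a_\tau$, and $F''(a_\tau)>0$. Put $b:=2T_*/(3\eta K_*)\in(0,\infty]$. The condition $\tau>\tau_1$ means that $a_\tau<b$. For $a\le b$, the estimate \eqref{F0} and the inequality $1-\theta^2\le2(1-\theta)$ give
\begin{equation}\label{growth}
\cF_0[ax]\ge F(a)+\frac13T_*a^3\Big(1-\frac ab\Big)(1-\theta).
\end{equation}
For $a\ge b$, minimizing \eqref{F0} over $\theta\in\R$ gives
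\[
\cF_0[ax]\ge\widetilde F(a):=F(a)-\frac14\eta K_*a^2(a-b)^2=\Big(\frac\tau2-\frac14\eta K_*b^2\Big)a^2+\frac14(1-\eta)K_*a^4 .
\]
The function $\widetilde F$ is convex in $a^2$, and $\widetilde F'(b)=F'(b)>0$. Hence $\widetilde F(a)\ge F(b)>F(a_\tau)$ for $a\ge b$.

By \eqref{growth} and Theorem \ref{cubicThm}, the minimizers of $\cF_0$ are exactly the rotations of $v_*:=a_\tau u_*$. Moreover, $\cF_0$ grows quadratically in the distance from this orbit.

In both cases, let $N$ be the orthogonal complement in $\cX$ of the tangent space at $v_*$ to the orbit of $v_*$. We have shown that the Hessian of $\cF_0$ at $v_*$ is positive definite on $N\cap\cH_n$.

\medskip
\noindent\emph{Step 2.} By Hypotheses \ref{hyp}, $\cX$ embeds in $H^1(\Sph^d)$, and hence compactly in $L^4(\Sph^d)$. The direct method provides minimizers $v_\eps$ of $\cF_\eps$. They satisfy
\[
\cF_\eps[v_\eps]\le\min\cF_0\le0 .
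\]
Therefore $v_\eps$ is bounded in $L^4$ and $Q[v_\eps]=O(\eps^2)$. The component of $v_\eps$ orthogonal to $\cH_n$ thus tends to zero in $\cX$. Every sequence of minimizers with $\eps\to0^+$ has a subsequence converging in $\cX$, and the limit minimizes $\cF_0$.

Rotate $v_\eps$ so that $v_*$ is a nearest point to it on the orbit. By Step 1, we then have $v_\eps\in v_*+N$ and $v_\eps\to v_*$ in $\cX$, uniformly over the choice of minimizers.

\medskip
\noindent\emph{Step 3.} Let $B$ be a ball in $v_*+N$ centered at $v_*$. If its radius is small, then by Step 1 and the embedding in $L^4$ there are constants $c,C>0$, independent of $\eps$, such that
\begin{align*}
D^2\cF_\eps[v](h+w,h+w)&=\frac{Q[w]}{\eps^2}+\int_{\Sph^d}G''(v)(h+w)^2\,d\xi\\
&\ge\frac c{\eps^2}\|w\|^2+c\|h\|^2-C\|w\|\big(\|h\|+\|w\|\big)
\end{align*}
for all $v\in B$, $h\in N\cap\cH_n$ and $w\perp\cH_n$. For small $\eps$, the functional $\cF_\eps$ is therefore strictly convex on $B$ and has at most one minimizer there. By Step 2, every global minimizer has a rotation in $B$. Finally, $B$ and $\cF_\eps$ are invariant under $\Gamma$, so the unique minimizer in $B$ is $\Gamma$-invariant. If $\tau>\tau_c$, it coincides with the critical point $0$. This completes the proof of Theorem \ref{groundThm}.

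\section*{Appendix}

We derive Table \ref{tabS}. For $L=2m$ the Legendre polynomial has the expansion
\[
P_L(z)=\sum_{k=0}^ma_{L,k}\Big(\frac{z^2-1}4\Big)^k,\qquad a_{L,k}:=\frac{(2m+2k)!\,m!^2}{(2m)!\,(m+k)!\,(m-k)!\,k!^2}.
\]
For $z=(t-s)/r$ we have $(z^2-1)/4=-rst/r^3$. Hence
\[
S_L=\sum_{k=0}^ma_{L,k}(-rst)^kN_{2\ell-3k},\qquad N_j:=r^j+s^j+t^j .
\]
The power sums are determined, for all $j\in\mathbb Z$, by
\[
N_0=3,\qquad N_1=0,\qquad N_2=2p,\qquad N_{j+3}=pN_{j+1}+rst\,N_j .
\]
For example, $N_{12}=2p^6+24p^3q+3q^2$ and $rst\,N_9=9p^3q+3q^2$. For $\ell=6$ this gives
\[
S_2=N_{12}-6\,rst\,N_9=2p^6-30p^3q-15q^2 .
\]

It remains to prove \eqref{M}. The integral of a homogeneous polynomial over the sphere is a positive multiple of its Gaussian integral. Since $\hat a\cdot\hat a=0$ and $\hat a\cdot\hat b=[ab]^2$, Wick's formula shows that $\int a^{(\ell)}b^{(\ell)}c^{(\ell)}d^{(\ell)}\,d\xi$ is a positive multiple of
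\[
M_\ell:=\sum_{i+j+k=\ell}\Big(\frac{\ell!}{i!\,j!\,k!}\Big)^2r^{2i}s^{2j}t^{2k}.
\]
For real $r,s,t$, this is the mean of $|rz_1+sz_2+tz_3|^{2\ell}$ over $|z_1|=|z_2|=|z_3|=1$. Thus, for large $\lambda$, the series $\Sigma:=\sum_\ell M_\ell\lambda^{-2\ell-2}$ is the mean of $(\lambda^2-|rz_1+sz_2+tz_3|^2)^{-1}$.

Set
\[
A:=r^2,\qquad B:=(s-t)^2,\qquad C:=(\lambda+r)^2,\qquad D:=(\lambda-r)^2,
\]
and write $|sz_2+tz_3|^2=\rho:=A\cos^2\varphi+B\sin^2\varphi$. We average over $z_1$ and then substitute $\tan\varphi=\sqrt{(D-A)/(D-B)}\,\tan\chi$. This gives
\[
\Sigma=\frac2\pi\int_0^{\pi/2}\frac{d\varphi}{\sqrt{(C-\rho)(D-\rho)}}
=\frac2\pi\int_0^{\pi/2}\frac{d\chi}{\sqrt{(C-A)(D-B)\cos^2\chi+(C-B)(D-A)\sin^2\chi}} .
\]
Because $r+s+t=0$, the last radicand equals $\lambda^4-4p\lambda^2+8\,rst\,\lambda\cos2\chi$. Expanding in powers of $rst$, we find
\[
\Sigma=\sum_{j\ge0}\binom{4j}{2j}\binom{2j}j\,q^j\,\lambda^{-6j-2}\Big(1-\frac{4p}{\lambda^2}\Big)^{-2j-1/2}.
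\]
The coefficient of $\lambda^{-2\ell-2}$ is the polynomial \eqref{M}.

\end{document}
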